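\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\corr}{\operatorname{corr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{The Zyablov Bound Is the High-Noise Capacity of Unbounded Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unbounded code, in the sense of Efremenko and Zamir, encodes an endless message so that the first $j$ code symbols protect the first $Rj$ message symbols, for all large $j$ at once. At low noise this requirement affects only the lower-order term of the rate. We show that at high noise it changes the order of the rate itself.

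Let the error fraction be $(1-1/q)(1-\beta)$, where $q$ is the alphabet size and $\beta\to0$. Standard codes then have list-decoding capacity $\Theta_q(\beta^2)$. For unbounded codes we prove:
\begin{itemize}
\item The list-decoding capacity is $\left(\frac{2(q-1)}{27\ln q}+o(1)\right)\beta^3$. This is the Zyablov bound, including its leading constant. Explicit binary codes with polynomial-time decoding come within a factor $O(\log(1/\beta))$ of it.
\item A secret key of linear length raises the binary rate to $\Theta(\beta^2)$, while keys of sublinear length leave it at $O(\beta^3)$.
\item Over large alphabets, the optimal rate at distance $1-\eta$ is $(1+o(1))\,\eta/\ln(1/\eta)$, while for linear codes it is only $(1+o(1))\,\eta^2/4$.
\end{itemize}
In particular, the classical equivalence between list decoding and shared randomness fails for streams by an arbitrarily large factor.
\end{abstract}

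\section{Introduction}

For codes of a fixed length, worst-case errors cost no more than random ones once the receiver is given a little help. If it may output a short list, or if it shares a logarithmic-length key with the sender, then every rate below Shannon capacity is achievable~\cite{ZP,Elias,Gur,Langberg}. This paper asks whether the same is true for a transmission that has no planned end and may be cut off at any moment.

Efremenko and Zamir~\cite{EZ} formalized such transmissions as follows. We write $x[:i]$ for the first $i$ symbols of $x$, and $d_H$ for Hamming distance.

\begin{definition*}[Unbounded codes~\cite{EZ}]
Let $\Sigma$ be a finite alphabet. A map $C:\Sigma^{\mathbb N}\to\Sigma^{\mathbb N}$ is an \emph{$(R,\varepsilon)$-unbounded code} if, for all large enough $i$ and all $j\ge i/R$, any two messages with $x[:i]\ne y[:i]$ satisfy $d_H(C(x)[:j],C(y)[:j])\ge\varepsilon j$.
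\end{definition*}

They showed that the best binary rate is $1-\tilde\Theta(\sqrt\varepsilon)$ as $\varepsilon\to0$. In that regime a stream still carries almost one message bit per code bit. We study the opposite regime, where the received word is barely correlated with the transmitted one. Unique decoding of a deterministic code is impossible there, so the natural requirement is list decoding.

\begin{definition*}[Unbounded list codes]
Let $|\Sigma|=q$ and $0<\beta<1$. A map $C:\Sigma^{\mathbb N}\to\Sigma^{\mathbb N}$ is an \emph{$(R,\beta)$-unbounded list code} with list size $L(\cdot)$ if, for all large enough $j$ and every $z\in\Sigma^j$,
\[
\Big|\Big\{x[:\lfloor Rj\rfloor]\ :\ d_H(C(x)[:j],z)\le(1-1/q)(1-\beta)j\Big\}\Big|\le L(j).
\]
\end{definition*}

For binary codes the error fraction is $(1-\beta)/2$. Table~\ref{tab} summarizes our results.

\begin{table}[b]
\centering
\renewcommand{\arraystretch}{1.4}
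\caption{Optimal rates at high noise. The first three rows are for binary codes with $\beta\to0$. The last two are for large alphabets with $\eta\to0$.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Standard codes} & \textbf{Unbounded codes}\\ \hline
List decoding & $\sim\beta^2/(2\ln2)$ & $\sim 2\beta^3/(27\ln2)$\\ \hline
Secret key of sublinear length & $\Theta(\beta^2)$ & $O(\beta^3)$\\ \hline
Secret key of linear length & $\Theta(\beta^2)$ & $\Theta(\beta^2)$\\ \hline
Distance $1-\eta$ & $\eta$ & $\sim\eta/\ln(1/\eta)$\\ \hline
Distance $1-\eta$, linear codes & $\eta$ & $\sim\eta^2/4$\\ \hline
\end{tabular}
\end{table}

\paragraph{Capacity at High Noise:}
Our main result determines the optimal rate, with its leading constant, over every fixed alphabet.

\begin{theorem*}
For every $q\ge2$, the supremum of the rates of $(R,\beta)$-unbounded list codes is
\[
\frac{2(q-1)}{27\ln q}\,\beta^3+O_q(\beta^4).
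\]
Constant list size suffices to achieve this rate, and list size $2^{o(j)}$ does not allow more.
\end{theorem*}

The leading term is that of the Zyablov bound~\cite{Zyablov}. That bound is usually read as the price of concatenating two codes, and better standard codes exceed it. Here it is an information-theoretic limit. It applies to all encoders, whether linear or not, and to decoders of unlimited power.

\paragraph{Explicit and Efficient Codes:}
The limit can almost be reached in polynomial time.

\begin{theorem*}
For every small enough $\beta>0$ there is an explicit binary $(R,\beta)$-unbounded list code with $R=\Omega(\beta^3/\log(1/\beta))$, whose prefixes can be encoded and list decoded in polynomial time.
\end{theorem*}

For standard binary codes, the polynomial-time construction of Guruswami and Rudra~\cite{GR} has rate $\Theta(\beta^3)$, a factor of about $\beta$ below capacity. For unbounded codes, the same tools lose only a logarithm.

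\paragraph{Separation Between Lists and Keys:}
Suppose that the parties share a secret key, as they do in the steganographic application that motivated unbounded codes~\cite{Zamir}. The adversary sees the message and the codeword, but not the key.

\begin{theorem*}
Binary unbounded codes that use $O(j)$ key bits by time $j$ have optimal rate $\Theta(\beta^2)$. Those that use $o(j)$ key bits have rate $O(\beta^3)$.
\end{theorem*}

\paragraph{Separation Between Linear and Non-Linear Codes:}
Over large alphabets we obtain sharp results for minimum distance itself.

\begin{theorem*}
Every $(R,\varepsilon)$-unbounded code, over any alphabet, satisfies $\varepsilon\le1-R-R\ln(1/R)$. Over suitably large alphabets, every $\varepsilon<1-2R-R\ln(1/R)$ is achievable. For codes that are linear over their alphabet, the optimal rate over large fields is exactly $(1-\sqrt\varepsilon)^2$.
\end{theorem*}

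Thus, as $\varepsilon\to1$, linearity costs a polynomial factor in the rate. The separation in~\cite{EZ} is by a logarithmic factor in $1-R$.

\subsection{Connections to Prior Works}

The closest work is~\cite{EZ}. Our construction in Section~\ref{sec:const} is a list-decoding version of their random code, which in turn resembles a tree code~\cite{Schulman}. The trade-off in their Lemma~4.2, once optimized, is already the Zyablov curve. Our main contribution is the matching converse at high noise. Their upper bounds, of the form $1-\Omega(\sqrt\varepsilon)$, do not detect the order of the rate in this regime.

Franklin, Gelles, Ostrovsky and Schulman~\cite{FGOS} study streams under adversarial noise, with and without keys. They optimize the fraction of the input read so far that can be recovered by a constant-rate scheme, rather than the rate. Li~\cite{Li} studies sequential transmission to several receivers with different channel qualities. Our layered constructions use the idea of serving several channel qualities at once, familiar from that work and from priority encoding~\cite{PET}.

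The main converse relates information to prediction. We take this idea from area theorems and the I-MMSE identity~\cite{AKT,GSV}. An attack that begins with random noise and then steers the received word also appears in the study of causal channels~\cite{DJLS}. What is specific to our argument is the use of an already decoded prefix to \emph{repair} the noise, combined with an induction on the noise level. The large-alphabet converse follows Gallager's method for degraded broadcast channels~\cite{Gallager}.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:const} and~\ref{sec:upper} prove the two halves of the main theorem. Section~\ref{sec:explicit} gives the explicit codes, Section~\ref{sec:keys} treats secret keys, and Section~\ref{sec:large} treats large alphabets. Section~\ref{sec:open} lists what remains open.

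\section{Overview}\label{sec:overview}

\subsection{Constructions}

Consider binary codes, and suppose that code bit $t$ is a random function of the first $\tau t$ message bits. Two messages that split at position $Rj$ share their first $Rj/\tau$ code bits, so the adversary gets correlation $Rj/\tau$ for free. On the remaining bits, a random code of rate $\tau$ can be confused at correlation about $\sqrt{2\tau\ln2}$. We therefore need
\[
R/\tau+\sqrt{2\tau\ln 2}<\beta .
\]
The best choice of $\tau$ has order $\beta^2$, and gives $R\approx2\beta^3/(27\ln2)$.

The other constructions use layers. For each $k$, a layer encodes the first $R2^k$ message symbols and is spread over the positions before time $2^k$. The adversary may keep only the first $\beta$ fraction of a prefix, so about $\log(1/\beta)$ layers are active at any time. In the explicit code all active layers are packed into one inner code. With a key, the sender can hide which layer each bit serves. It can then give most of the bits to the most urgent layers.

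\subsection{Rate Upper Bounds}

The difficulty in the converse is that a general code may protect urgent message bits strongly and later bits weakly. The keyed construction shows that this really achieves rate $\Theta(\beta^2)$ against noise that does not depend on the codeword. So the attack must use the codeword.

Pass the codeword through a random channel that retains correlation $b$, and suppose that the first $Rj$ message bits can be decoded from the output. Such a channel carries only about $b^2$ bits per symbol. Hence, once those message bits are known, about $Rj/b^2$ of the code bits must be predictable. The adversary knows the message, so it can replace the noisy versions of these code bits by their predictions. This raises the correlation from $b$ to about $b+R/b^2$, and it reveals nothing new about the \emph{next} message bits.

If $R\gg\beta^3$, the repaired word is a legal corruption. The code must then allow the next message bits to be decoded from it, and hence from the original noisy word and the known prefix. The argument has some slack, so it still works when $b$ is slightly decreased. Decodability at correlation $b$ therefore implies decodability at a smaller correlation. After finitely many steps we would be decoding from pure noise.

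\section{Preliminaries}\label{sec:prelim}

Unless a base is indicated, logarithms and entropies are to base $q=|\Sigma|$. For symbols $a,a'$, let $\langle a,a'\rangle$ be $1$ if $a=a'$ and $-1/(q-1)$ otherwise. For words of length $j$, let $\corr(x,z)=\sum_t\langle x_t,z_t\rangle$. Then
\[
d_H(x,z)\le(1-1/q)(1-\beta)j\quad\Longleftrightarrow\quad\corr(x,z)\ge\beta j .
\]
The \emph{$b$-noisy channel} acts independently on each symbol. It keeps the symbol with probability $b$, and otherwise replaces it by a uniform element of $\Sigma$. On input $a$, its output $Y$ satisfies
\begin{equation}\label{eq:channel}
\Pr[Y=y]=\frac{1+(q-1)b\langle a,y\rangle}{q},\qquad \E\langle Y,a'\rangle=b\langle a,a'\rangle\quad\text{for all }a'\in\Sigma.
\end{equation}
Its capacity is
\[
\varphi(b):=1-H_q\big((1-1/q)(1-b)\big)=\frac{(q-1)b^2}{2\ln q}+O_q(b^3),
\]
where $H_q$ is the $q$-ary entropy function. A uniform word of length $\ell$ lies within distance $(1-1/q)(1-b)\ell$ of a given word with probability at most $q^{-\varphi(b)\ell}$.

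In $o(\cdot)$ notation the length of the prefix tends to infinity and all other parameters are fixed. ``With high probability'' means with probability $1-o(1)$.

\section{Construction of an Unbounded List Code}\label{sec:const}

The Zyablov bound, in our parameters, is
\[
Z(\beta):=\max_{0\le b\le\beta}\ \varphi(b)\,\frac{\beta-b}{1-b}.
\]

\begin{theorem}\label{thm:const}
For every $0<\beta<1$ and $0<R<Z(\beta)$ there is an $(R,\beta)$-unbounded list code with constant list size.
\end{theorem}

\begin{proof}
Choose $0<b<\beta$ and $\tau<\varphi(b)$ with $R\le\tau(\beta-b)/(1-b)$. Let $C(x)_t=f_t(x[:\lceil\tau t\rceil])$, where the $f_t$ are independent, uniformly random functions with values in $\Sigma$. Put $\kappa=(\varphi(b)-\tau)(1-\beta)$, and fix $L$ with $(L+1)\kappa>1$.

Fix $j$ and $z\in\Sigma^j$. We bound the probability that there are $x^0,\dots,x^L\in\Sigma^{\lceil\tau j\rceil}$, with distinct prefixes of length $\lfloor Rj\rfloor$, whose codewords all have correlation at least $\beta j$ with $z$.

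Choose these messages in order. Let $w<Rj$ be the length of the longest prefix that the current message shares with an earlier one, with $w=0$ for the first message. At the last $\ell=j-\lfloor w/\tau\rfloor$ positions, the functions $f_t$ are evaluated at new arguments. These $\ell$ code symbols are therefore uniform and independent of the earlier codewords. Moreover,
\[
\ell\ge\Big(1-\frac R\tau\Big)j\ge\frac{1-\beta}{1-b}\,j .
\]
So the permitted number of disagreements with $z$ is at most $(1-1/q)(1-b)\ell$, and it is met with probability at most $q^{-\varphi(b)\ell}$.

Given $w$ and the earlier messages, the current message has at most $(L+1)q^{\lceil\tau j\rceil-w}\le(L+1)q^{\tau\ell+1}$ possible values. There are at most $j$ values of $w$. Thus each message contributes a factor of at most $(L+1)qj\,q^{-\kappa j}$ to the union bound. Summing over $z$, the code fails at time $j$ with probability at most
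\[
q^j\big((L+1)qj\,q^{-\kappa j}\big)^{L+1}.
\]
This is summable in $j$. For large enough $j_0$, there is therefore a code that fails at no time $j\ge j_0$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We prove the converse under an entropy hypothesis that covers both lists and short keys. The encoder $C$ may be randomized.

Let $M$ be uniform in $\Sigma^N$ and padded with a fixed symbol. Put $X=C(M)$ and $U_j=M[:\lfloor Rj\rfloor]$, where $N\ge Rj$. \emph{All $o(\cdot)$ terms in this section are uniform in $N$.} An \emph{attack} is a randomized map from $(M,X[:j])$ to a word $W\in\Sigma^j$. It is \emph{legal} if $\corr(X[:j],W)\ge\beta j$ always holds.

\begin{definition}\label{def:weak}
The encoder $C$ is \emph{$(R,\beta)$-weakly decodable} if $H(U_j\mid W)=o(j)$, uniformly over legal attacks.
\end{definition}

An unbounded list code with list size $2^{o(j)}$ is weakly decodable, since $H(U_j\mid W)\le\log L(j)$. Define
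\[
\psi(b):=\frac{(q-1)b^2}{2(1-b)\ln q},\qquad
Z^+(\beta):=\max_{0\le b\le\beta}\ \psi(b)\big((1+q^2b)\beta-b\big).
\]

\begin{theorem}\label{thm:upper}
Every $(R,\beta)$-weakly decodable encoder satisfies $R\le Z^+(\beta)$.
\end{theorem}

Fix such an encoder, and let $Y^b$ be the output of the $b$-noisy channel on input $X$. Call $b$ \emph{decodable} if $H(U_j\mid Y^b[:j])=o(j)$. We first note that an attack only needs to be legal with high probability.

\begin{claim}\label{cl:legal}
If $\corr(X[:j],W)\ge\beta j$ with high probability, then $H(U_j\mid W)=o(j)$. In particular, every $b\in(\beta,1)$ is decodable.
\end{claim}

\begin{proof}
Let $I$ indicate the event $\corr(X[:j],W)\ge\beta j$. Let $W'=W$ if $I=1$, and $W'=X[:j]$ otherwise. Then $W'$ is a legal attack, and
\[
H(U_j\mid W)\le1+H(U_j\mid W,I)\le1+H(U_j\mid W')+\Pr[I=0]\,Rj=o(j).
\]
The second statement follows from~\eqref{eq:channel} and Hoeffding's inequality.
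\end{proof}

\subsection{Decodable Prefixes Bias the Output}

For $0\le b<1$, $y\in\Sigma^i$ and a value $u$ of $U_i$, define
\begin{align}
\Lambda_b(y,u)&:=\log\Big(q^i\Pr\big[Y^b[:i]=y\mid U_i=u\big]\Big)\notag\\
&\phantom{:}=\log\E\Big[\prod_{t\le i}\big(1+(q-1)b\langle X_t,y_t\rangle\big)\ \Big|\ U_i=u\Big].\label{eq:lambda}
\end{align}
This measures how much likelier $y$ is, given the message prefix, than under the uniform distribution. Put $b_0=(1+\beta)/2$ and $K=3q/(1-b_0)$.

\begin{lemma}\label{lem:bias}
Let $0\le b'\le b\le b_0$, and suppose that $b$ is decodable. Then, with high probability,
\[
\Lambda_{b'}\big(Y^{b'}[:i],U_i\big)\ge\big(R-K(b-b')\big)i-o(i).
\]
\end{lemma}

\begin{proof}
Write $Y=Y^b[:i]$, and let $P$ denote probability mass functions. Since $U_i$ is uniform, Bayes' rule gives
\[
\Lambda_b(Y,U_i)=\lfloor Ri\rfloor+\log\big(q^iP(Y)\big)+\log P(U_i\mid Y).
\]
The second term is below $-\sqrt i$ with probability at most $q^{-\sqrt i}$, because $Y$ takes at most $q^i$ values. The third term is non-positive and has expectation $-H(U_i\mid Y)=-o(i)$. By Markov's inequality, $\Lambda_b(Y,U_i)\ge Ri-o(i)$ with high probability.

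Couple the two channels so that they use the same replacement symbols, and so that every position kept by the $b'$-noisy channel is kept by the $b$-noisy one. With high probability their outputs differ in at most $(b-b')i+o(i)$ positions.

Every factor in~\eqref{eq:lambda} lies in $[1-b_0,q]$. Replacing $b$ by $b'$ changes the natural logarithm of each factor by at most $q(b-b')/(1-b_0)$. Changing one symbol of $y$ changes the natural logarithm of one factor by at most $\ln(q/(1-b_0))\le q/(1-b_0)$. These bounds hold for every value of $X$, so they also hold for the logarithm of the expectation. As $2/\ln q<3$, the total change in $\Lambda$ is at most $K(b-b')i+o(i)$.
\end{proof}

\subsection{Repairing the Noise}

The next lemma converts this bias into correlation with the codeword.

\begin{lemma}\label{lem:repair}
Let $0<b<1$. There is a word $W\in\Sigma^i$, which is a function of $(U_i,Y^b[:i])$, such that with high probability
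\[
\Lambda_b\big(Y^b[:i],U_i\big)\le\psi(b)\Big((1+q^2b)\corr(X[:i],W)-bi\Big)+o(i).
\]
\end{lemma}

We need an elementary inequality.

\begin{claim}\label{cl:chord}
For a distribution $\pi$ on $\Sigma$, let
\[
s=\frac{q\sum_a\pi(a)^2-1}{q-1},\qquad \nu=\frac{q\max_a\pi(a)-1}{q-1},\qquad m=\max(\nu,b).
\]
Then $s\le(1+q^2b)m-b$.
\end{claim}

\begin{proof}
Since $\sum_a\pi(a)^2\le\max_a\pi(a)$, we have $s\le\nu\le m$.

Next, the numbers $d_a=\pi(a)-1/q$ sum to zero and are at most $\nu$. At most $q-1$ of them are positive, and the negative ones have total absolute value at most $(q-1)\nu$. Hence $\sum_ad_a^2\le(q-1)\nu^2+(q-1)^2\nu^2$, and
\[
s=\frac q{q-1}\sum_ad_a^2\le q^2\nu^2\le q^2m^2.
\]
If $q^2m\ge1$, the claimed bound is at least $m$, and so it holds. Otherwise it exceeds $q^2m^2$ by $(m-b)(1-q^2m)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Write $Y=Y^b$. Let $\mathcal F_t$ be the $\sigma$-field generated by $(U_i,Y[:t])$, and let $\mathcal G_t$ be generated by $(U_i,X[:i],Y[:t])$. Let $\pi_t$ be the distribution of $X_t$ given $\mathcal F_{t-1}$, and let $a_t$ be a most likely symbol under $\pi_t$. Define $s_t,\nu_t,m_t$ from $\pi_t$ as in Claim~\ref{cl:chord}. Put $G=\{t\le i:\nu_t>b\}$ and
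\[
W_t=\begin{cases}a_t&\text{if }t\in G,\\ Y_t&\text{otherwise.}\end{cases}
\]
Both $a_t$ and the event $t\in G$ are $\mathcal F_{t-1}$-measurable.

\emph{The bias.} Given $\mathcal F_{t-1}$, the symbol $Y_t$ equals $a$ with probability $(1+z_{t,a})/q$, where $z_{t,a}=b(q\pi_t(a)-1)$. By the chain rule,
\[
\Lambda_b(Y[:i],U_i)=\sum_{t\le i}\log(1+z_{t,Y_t}).
\]
For $z\ge-b$, Taylor's theorem gives $(1+z)\ln(1+z)\le z+z^2/(2(1-b))$. Also $\sum_az_{t,a}=0$ and $\sum_az_{t,a}^2=q(q-1)b^2s_t$. So the $t$-th summand has conditional expectation at most $\psi(b)s_t$. The summands are bounded, so Azuma's inequality and Claim~\ref{cl:chord} show that, with high probability,
\begin{equation}\label{eq:bias}
\Lambda_b(Y[:i],U_i)\le\psi(b)\Big((1+q^2b)\sum_{t\le i}m_t-bi\Big)+o(i).
\end{equation}

\emph{The correlation.} We have $\E[\langle X_t,a_t\rangle\mid\mathcal F_{t-1}]=\nu_t$. However, $X_t$ need not be $\mathcal F_t$-measurable, so we pass through $Y_t$. By~\eqref{eq:channel}, the three sums
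\[
\sum_{t\in G}\big(\langle Y_t,a_t\rangle-b\nu_t\big),\qquad
\sum_{t\in G}\big(\langle Y_t,a_t\rangle-b\langle X_t,a_t\rangle\big),\qquad
\sum_{t\in[i]\setminus G}\big(\langle X_t,Y_t\rangle-b\big)
\]
are martingales with bounded increments. The first is a martingale with respect to $(\mathcal F_t)$, and the other two with respect to $(\mathcal G_t)$. With high probability all three are $o(i)$. Subtract the second from the first, divide by $b$, and add the third. This gives
\[
\corr(X[:i],W)=\sum_{t\le i}m_t+o(i).
\]
Substituting into~\eqref{eq:bias} proves the lemma.
\end{proof}

\subsection{Induction on the Noise}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $R>Z^+(\beta)$. By uniform continuity, there is $0<\gamma<(1-\beta)/2$ such that
\begin{equation}\label{eq:gamma}
R-K\gamma>\psi(b')\Big((1+q^2b')\frac{\beta}{1-\gamma}-b'\Big)\qquad\text{for all }b'\in[0,\beta].
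\end{equation}
We claim that if $b\in(\gamma,\beta+\gamma]$ is decodable, then so is $b'=b-\gamma$.

Let $j$ be large, let $i=\lceil(1-\gamma)j\rceil$, and write $Y=Y^{b'}$. Let $W[:i]$ be the word given by Lemma~\ref{lem:repair} for the parameter $b'$, and put $W_t=Y_t$ for $i<t\le j$. By Lemmas~\ref{lem:bias} and~\ref{lem:repair}, with high probability
\[
\psi(b')\Big((1+q^2b')\corr(X[:i],W[:i])-b'i\Big)\ge(R-K\gamma)i-o(i).
\]
Since $\psi(b')>0$, inequality~\eqref{eq:gamma} then implies
\[
\corr(X[:i],W[:i])\ge\frac{\beta i}{1-\gamma}\ge\beta j.
\]
With high probability the last $j-i$ positions contribute non-negative correlation, because $b'>0$. So Claim~\ref{cl:legal} gives $H(U_j\mid W)=o(j)$.

The word $W$ is a function of $(U_i,Y[:j])$. Hence $H(U_j\mid U_i,Y[:j])=o(j)$, and
\[
H(U_j\mid Y[:j])\le H(U_i\mid Y[:i])+o(j).
\]
Iterate this inequality, shrinking the length by a factor of about $1-\gamma$ each time. The lengths sum to $O(j)$, so the error terms sum to $o(j)$. Thus $b'$ is decodable, as claimed.

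By Claim~\ref{cl:legal}, $\beta+\gamma$ is decodable. After finitely many applications of the claim above, we reach a decodable $b\in(0,\gamma]$. Now apply Lemma~\ref{lem:bias} with $b'=0$. Since $\Lambda_0$ is identically zero, we get $R\le K\gamma$. This contradicts~\eqref{eq:gamma} at $b'=0$.
\end{proof}

\begin{corollary}\label{cor:main}
For every list size between a large enough constant and $2^{o(j)}$, the optimal rate of $(R,\beta)$-unbounded list codes is $\frac{2(q-1)}{27\ln q}\beta^3+O_q(\beta^4)$.
\end{corollary}

\begin{proof}
Both $Z(\beta)$ and $Z^+(\beta)$ equal
\[
\frac{q-1}{2\ln q}\max_{0\le b\le\beta}b^2(\beta-b)+O_q(\beta^4).
\]
The maximum is $4\beta^3/27$, attained at $b=2\beta/3$. Apply Theorem~\ref{thm:const} with $R=(1-\beta)Z(\beta)$, and Theorem~\ref{thm:upper}.
\end{proof}

\section{An Explicit Construction}\label{sec:explicit}

In this section and the next, $\Sigma=\F_2$.

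\begin{theorem}\label{thm:explicit}
Let $0<\beta<1$ and $D=\lceil\log_2(8/\beta)\rceil$. There is an $(R,\beta)$-unbounded list code with $R=\beta^3/(4032D)$ and polynomial list size. For fixed $\beta$, its first $j$ bits can be computed and list decoded in deterministic time $j^{O(1)}$.
\end{theorem}

The outer codes are folded Reed--Solomon codes, of which we use the following list-recovery property.

\begin{fact}[\cite{GR,GW}]\label{fact:frs}
For every $0<\alpha<1$ and $\ell\in\mathbb N$ there is $s\in\mathbb N$ with the following property. Whenever $2^m>sN$, there is a code that maps $m\lfloor\alpha sN/2\rfloor$ bits to $N$ symbols of $sm$ bits each. It can be encoded in time $2^{O(m)}$. Given sets $S_1,\dots,S_N$ of size at most $\ell$, one can find in time $2^{O(m)}$ all messages whose codeword $c$ has $c_t\in S_t$ for at least $\alpha N$ indices $t$. The algorithms are deterministic, and the implied constants depend only on $\alpha$ and $\ell$.
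\end{fact}

The inner codes come from a standard derandomization. Put $r=\beta^2/64$ and $\ell=\lceil1/r\rceil$.

\begin{claim}\label{cl:inner}
In time $2^{O(\ell n)}$ one can construct a map $\F_2^{\lfloor rn\rfloor}\to\F_2^n$ such that every word has correlation at least $\beta n/4$ with the encodings of at most $\ell$ messages.
\end{claim}

\begin{proof}
A uniform word has correlation at least $\beta n/4$ with a given word with probability at most $e^{-\beta^2n/32}\le2^{-2rn}$. For a random map, the expected number of violations, each consisting of a word and $\ell+1$ messages, is at most $2^n2^{-(\ell+1)rn}<1$. There are $2^{O(\ell n)}$ potential violations. Fix the codewords one at a time by the method of conditional expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\alpha=\beta/9$, take $s$ from Fact~\ref{fact:frs}, and let $B=\lceil2sD/r\rceil\le3sD/r$.

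\emph{Encoding.} Epoch $e$ consists of the positions in $(2^{e-1},2^e]$. Cut it into blocks of length $Be$, and fill the fewer than $Be$ remaining positions with zeros. Layer $k$ uses all blocks of epochs $k-D+1,\dots,k$. Their number $N_k$ satisfies
\[
\frac{2^{k-1}}{Bk}-1\le N_k\le\frac{2^k}{B(k-D)}.
\]
For large $k$, apply Fact~\ref{fact:frs} with $N=N_k$ and $m=2(k-D)$. The message length of this code is at least
\[
(1-o(1))\frac{\alpha s2^k}{2B}\ge(1-o(1))\frac{\alpha r}{6D}2^k\ge\lceil R2^k\rceil,
\]
since $R=\alpha r/(7D)$. Use it to encode $x[:\lceil R2^k\rceil]$, and assign one outer symbol to each block of the layer. The finitely many small layers are omitted.

A block of epoch $e$ receives one symbol from each of the layers $e,\dots,e+D-1$, and each of these symbols has at most $2se$ bits. Together they have at most $2sDe\le rBe$ bits. Encode them, padded with zeros, by the inner code of length $Be$.

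\emph{Decoding.} Given $z\in\F_2^j$, let $k=\lceil\log_2j\rceil$. List decode each complete block of layer $k$ by exhaustive search, and let its set $S_t$ consist of the layer-$k$ symbols of the results. Blocks that are not yet complete get the empty set. Then run the algorithm of Fact~\ref{fact:frs}.

Suppose that $\corr(C(x)[:j],z)\ge\beta j$. The complete blocks of layer $k$ cover all but $2^{k-D}+o(j)\le\beta j/4+o(j)$ of the first $j$ positions. So the correlation on these blocks is at least $\beta j/2$. Blocks with relative correlation below $\beta/4$ contribute at most $\beta j/4$. The other blocks therefore cover at least $\beta j/4$ positions, and for large $k$ their number is at least
\[
\frac{\beta j}{4Bk}\ge\frac{\beta2^k}{8Bk}\ge\alpha N_k .
\]
In each of them, $S_t$ contains the correct symbol. Hence the output list contains $x[:\lceil R2^k\rceil]$, which extends $x[:\lfloor Rj\rfloor]$. All inner lengths and all values of $m$ involved are $O(\log j)$, so the running time is polynomial.
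\end{proof}

\section{Secret Keys}\label{sec:keys}

\begin{definition}
An \emph{$(R,\beta)$-keyed unbounded code} with key length $\kappa(\cdot)$ consists of an encoder and a decoder that share a sequence of uniform bits. The first $j$ code bits, and the decoder at time $j$, use only the first $\kappa(j)$ key bits. An adversary who sees the message $x$ and the first $j$ code bits may flip at most $(1-\beta)j/2$ of them. The decoder must output $x[:\lfloor Rj\rfloor]$ with probability $1-o(1)$, uniformly over messages and adversaries.
\end{definition}

\begin{theorem}\label{thm:keys}
Let $0<\beta<1$. There is an $(R,\beta)$-keyed unbounded code with $R=\beta^2/1000$ and $\kappa(j)=O_\beta(j)$. Every $(R,\beta)$-keyed unbounded code has $R\le\varphi(\beta)$, and if $\kappa(j)=o(j)$ then $R\le Z^+(\beta)$.
\end{theorem}

\begin{proof}
The bound $R\le\varphi(\beta)$ is Shannon's converse for the $b$-noisy channel with $b\downarrow\beta$. If $\kappa(j)=o(j)$, then for every legal attack Fano's inequality gives
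\[
H(U_j\mid W)\le\kappa(j)+H(U_j\mid W,\text{first }\kappa(j)\text{ key bits})=o(j).
\]
So the encoder is weakly decodable, and Theorem~\ref{thm:upper} applies.

\emph{Encoding.} Choose $D$ with $\beta/4<2^{-D}\le\beta/2$, and let $p_d=2^{-\lfloor d/2\rfloor-2}$. Note that $\sum_{d\ge0}p_d=1$. Write $m(t)=\lceil\log_2t\rceil$. The key specifies the following independent objects.
\begin{enumerate}
\item For each $k$, a uniform Toeplitz matrix $T_k$ with $2^k$ rows and $\lceil R2^k\rceil$ columns. For every $v\ne0$, the vector $T_kv$ is uniform.
\item For each position $t$, a layer. It is $m(t)+d$ with probability $p_d$ for $0\le d\le D$, and the position is idle with the remaining probability.
\item For each position, a uniform pad bit.
\end{enumerate}
A position $t$ of layer $k$ carries bit $t$ of $T_k\,x[:\lceil R2^k\rceil]$, plus its pad bit. An idle position carries only its pad bit. By time $j$, this uses $O_\beta(j)$ key bits.

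Because of the pad, the adversary's view is independent of the matrices and layers. So is its error vector $e\in\F_2^j$. We condition on $e$, which satisfies $\sum_t(-1)^{e_t}\ge\beta j$.

\emph{Decoding.} Let $k=\lceil\log_2j\rceil$ and $A=\{t\le j:m(t)\ge k-D\}$. Fewer than $\beta j/2$ of the first $j$ positions lie outside $A$. For $t\in A$, let $I_t$ indicate that $t$ has layer $k$, and let $w_t=1/p_{k-m(t)}=1/\E I_t$. Let $y$ be the received word with the pad removed. The decoder outputs a vector $v$ that maximizes
\[
S(v)=\sum_{t\in A}I_tw_t(-1)^{y_t+(T_kv)_t}.
\]
For each fixed $v$ the summands are independent. If $v=x[:\lceil R2^k\rceil]$, then $\E S(v)=\sum_{t\in A}(-1)^{e_t}\ge\beta j/2$. For every other $v$, the signs are uniform and $\E S(v)=0$.

In both cases each summand deviates from its mean by at most $w_t\le8/\sqrt\beta$. For large $j$, at most $2^{-d}j$ positions of $A$ have $m(t)=k-d$. So the variance of $S(v)$ is at most
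\[
\sum_{t\in A}w_t\le\sum_{d\ge0}2^{-d}j\cdot4\cdot2^{d/2}<14j .
\]
By Bernstein's inequality, $|S(v)-\E S(v)|\ge\beta j/4$ with probability at most $2e^{-\beta^2j/480}$. There are at most $2^{2Rj+1}$ candidates $v$, so the decoder fails with exponentially small probability.
\end{proof}

\section{Large Alphabets}\label{sec:large}

We now return to minimum distance, and assume throughout that $0<\varepsilon<1$. Counting message prefixes shows that $R\le1$.

\subsection{A Singleton Bound}

\begin{theorem}\label{thm:singleton}
Every $(R,\varepsilon)$-unbounded code satisfies $1-\varepsilon\ge R\big(1+\ln(1/R)\big)$.
\end{theorem}

\begin{proof}
Otherwise there is $0<\gamma<R$ with $1-\varepsilon<\gamma(1+\ln(1/\gamma))$. Fix $\lambda>1$ and an integer $J$. Let $j_k=\lceil\lambda^kn\rceil$ for $0\le k\le J$, where $n\to\infty$. Let $M$ be a uniform message of length $\lfloor Rj_J\rfloor$, padded with a fixed symbol. Put $X=C(M)$ and $M_k=M[:\lfloor Rj_k\rfloor]$.

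Draw independent uniform $\xi_t\in[0,1]$, and define the nested sets
\[
A_k=\{t\le j_k:\ \xi_t\,t\le\gamma j_k\}.
\]
Then $\E|A_k|=(\gamma(1+\ln(1/\gamma))+o(1))j_k$. With high probability, fewer than $\varepsilon j_k$ of the first $j_k$ positions lie outside $A_k$. In that case the symbols of $X$ in $A_k$ determine $M_k$.

Let $V_{k,t}$ record which of $A_0,\dots,A_k$ contain $t$, together with $X_t$ if $t\in A_k$. Write $V_k=(V_{k,t})_{t\le j_J}$, and let
\[
h_k(t)=H\big(X_t\mid M_k,V_k[:t-1]\big).
\]
Since $V_{k-1,t}$ is a function of $V_{k,t}$, we have $1\ge h_{k-1}(t)\ge h_k(t)\ge0$. By the chain rule and the independence of $\xi_t$,
\begin{align*}
R(j_k-j_{k-1})-o(n)&\le I(M_k;V_k\mid M_{k-1})\\
&=\sum_t\Pr[t\in A_k]\ I\big(M_k;X_t\mid M_{k-1},V_k[:t-1]\big)\\
&\le\sum_t\Pr[t\in A_k]\,\big(h_{k-1}(t)-h_k(t)\big).
\end{align*}
Divide by $j_k$, and use $\Pr[t\in A_k]/j_k\le\min(1/n,\gamma/t)$. When we sum over $1\le k\le J$, the entropy differences telescope:
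\[
JR(1-1/\lambda)-o(1)\le\sum_{t\le j_J}\min(1/n,\gamma/t)\le1+\gamma J\ln\lambda+o(1).
\]
Let $n\to\infty$, then $J\to\infty$, and then $\lambda\to1$. We obtain $R\le\gamma$, a contradiction.
\end{proof}

\subsection{A Nearly Matching Construction}

\begin{theorem}\label{thm:largeconst}
If $0<R<1$ and $1-\varepsilon>R\big(2+\ln(1/R)\big)$, then an $(R,\varepsilon)$-unbounded code exists over some finite alphabet.
\end{theorem}

\begin{proof}
Put $\eta=1-\varepsilon$. Choose $v\in(R,\eta)$ with $v(2+\ln(1/v))<\eta$, and let $\delta=1-R/v$. For a large enough integer $m$, the number $D=\lceil m(1+\ln(1/v))\rceil+1$ satisfies
\[
\kappa:=(\eta-v)(m-1/\delta)-vD>0.
\]
Let $\Sigma=\F_Q^D$, where $Q^{\delta\kappa}>2$. For $0\le d<D$, let coordinate $d$ of $C(x)_t$ be an independent uniform $\F_Q$-linear functional of $x[:\lfloor e^{-d/m}t\rfloor]$.

The code is additive. It therefore suffices to rule out, for all large $j$, a message whose first non-zero symbol is at a position $w\le Rj$ and whose codeword vanishes on a set $A\subseteq[j]$ of size greater than $\eta j$.

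Fix $j$, $w$ and $A$, and put $\sigma=1-w/(vj)\in[\delta,1)$. At least $(\eta-v)j$ positions $t\in A$ satisfy $t\ge vj$. For each of them, consider the integers $d$ with
\[
m\ln\frac t{vj}\le d\le m\ln\frac t{vj}+m\sigma .
\]
There are at least $m\sigma-1\ge\sigma(m-1/\delta)$ such integers, and all lie in $[0,D-1]$. Since $\sigma\le\ln(vj/w)$, each of them satisfies $w\le e^{-d/m}t\le vj$.

The corresponding coordinates thus depend only on message symbols $w,\dots,\lfloor vj\rfloor$, which have at most $Q^{D(\sigma vj+1)}$ values. For each value with $x_w\ne0$, these coordinates are independent and uniform. The probability that they all vanish for some value is at most $Q^{D-\sigma\kappa j}$. Summing over $w$ and $A$ gives $j2^jQ^{D-\delta\kappa j}$, which is summable in $j$.
\end{proof}

By Theorems~\ref{thm:singleton} and~\ref{thm:largeconst}, the optimal rate over all finite alphabets at distance $1-\eta$ is $(1+o(1))\eta/\ln(1/\eta)$ as $\eta\to0$.

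\subsection{Linear Codes}

The code above is linear over $\F_Q$, but its alphabet is $\F_Q^D$. Linearity over the alphabet itself is much more restrictive. The following theorem sharpens the bound $R\le1-\sqrt\varepsilon$ of~\cite[Theorem~5.1]{EZ}. The low-weight codeword in its proof is that of~\cite[Lemma~5.3]{EZ}.

\begin{theorem}\label{thm:linear}
Every $\F_q$-linear $(R,\varepsilon)$-unbounded code over $\F_q$ satisfies $R\le(1-\sqrt\varepsilon)^2$. Every smaller rate is achievable over all large enough fields.
\end{theorem}

\begin{proof}
Let $\rk(t)$ be the dimension of $\{C(x)[:t]\}$, and let $\tau=\limsup_t\rk(t)/t$. Since $\rk(j)\ge\lfloor Rj\rfloor$ for large $j$, we have $\tau\ge R$. Let $j\to\infty$ along a sequence with $\rk(j)=(\tau+o(1))j$, and put $i=\lfloor Rj\rfloor$.

Let $a<j$ be maximal with $\rk(a)<i$. Then $\rk(a)=i-1$ and $\rk(a+1)=i$, so $a\ge(R/\tau-o(1))j$. Let $T$ be the space of codeword prefixes of length $j$ that begin with $a$ zeros. Its dimension is $\rk(j)-i+1$.

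Each word of $T$ determines $x[:i]$, by a linear map. This map is non-zero, since $\rk(a)<i$ provides a non-zero message that is supported on the first $i$ positions and has $C(x)[:a]=0$. Take a basis of $T$ in reduced echelon form. Some basis vector has $x[:i]\ne0$, and its weight is at most $j-a-\dim T+1$. Hence
\[
\varepsilon\le1-\frac R\tau-\tau+R\le(1-\sqrt R)^2 .
\]

For achievability, let $R<(1-\sqrt\varepsilon)^2$ and use the random linear code of~\cite[Section~4]{EZ} with $\tau=\sqrt R$. That is, $C(x)_t$ is an independent uniform functional of $x[:\lceil\tau t\rceil]$. Suppose that the first non-zero symbol of $x$ is at position $w\le Rj$. Then the last $\ell=j-\lfloor(w-1)/\tau\rfloor\ge(1-\tau)j$ of the first $j$ code symbols are independent and uniform, and there are at most $q^{\tau\ell+1}$ relevant messages. A union bound over $w$ and over the set of zeros bounds the failure probability at time $j$ by
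\[
j2^jq^{1-((1-\tau)^2-\varepsilon)j}.
\]
This is summable for large $q$.
\end{proof}

\section{Summary and Open Problems}\label{sec:open}

At high noise, the list-decoding capacity of unbounded codes is given by the Zyablov bound. It is smaller than Shannon capacity by a factor of order $\beta$, and recovering that factor requires a key whose length is not $o(j)$.

Our bounds are sharp only in the high-noise limit, apart from Theorem~\ref{thm:linear}. We do not determine the capacity at a fixed noise level, and we do not address the small-$\varepsilon$ gap posed in~\cite{EZ}. Is $Z(\beta)$ the exact capacity for all small enough $\beta$? Can the logarithm in Theorem~\ref{thm:explicit} be removed? What is the leading constant for keyed codes, and where between Theorems~\ref{thm:singleton} and~\ref{thm:largeconst} does the large-alphabet curve lie?

\subsection{Minimum Distance over Small Alphabets}

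The construction of~\cite{EZ} gives binary unbounded codes of distance $(1-\beta)/2$ and rate $\Omega(\beta^3)$. Theorem~\ref{thm:upper} does not show that this is optimal, because the Johnson bound turns such a distance into list decodability only at correlation about $\sqrt\beta$. We conjecture that the optimal rate for minimum distance is also $\beta^{3+o(1)}$.

\begin{thebibliography}{99}

\bibitem{PET} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby and M.~Sudan. Priority encoding transmission. \emph{IEEE Trans. Inform. Theory} 42(6), 1996.

\bibitem{AKT} A.~Ashikhmin, G.~Kramer and S.~ten Brink. Extrinsic information transfer functions: model and erasure channel properties. \emph{IEEE Trans. Inform. Theory} 50(11), 2004.

\bibitem{DJLS} B.~K.~Dey, S.~Jaggi, M.~Langberg and A.~D.~Sarwate. Upper bounds on the capacity of binary channels with causal adversaries. \emph{IEEE Trans. Inform. Theory} 59(6), 2013.

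\bibitem{EZ} K.~Efremenko and O.~Zamir. Unbounded error correcting codes. arXiv:2411.04803, 2024.

\bibitem{Elias} P.~Elias. Error-correcting codes for list decoding. \emph{IEEE Trans. Inform. Theory} 37(1), 1991.

\bibitem{FGOS} M.~Franklin, R.~Gelles, R.~Ostrovsky and L.~J.~Schulman. Optimal coding for streaming authentication and interactive communication. \emph{CRYPTO}, 2013.

\bibitem{Gallager} R.~G.~Gallager. Capacity and coding for degraded broadcast channels. \emph{Problems of Information Transmission} 10(3), 1974.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51(4), 2005.

\bibitem{Gur} V.~Guruswami. List decoding with side information. \emph{IEEE Conference on Computational Complexity}, 2003.

\bibitem{GR} V.~Guruswami and A.~Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. \emph{IEEE Trans. Inform. Theory} 54(1), 2008.

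\bibitem{GW} V.~Guruswami and C.~Wang. Linear-algebraic list decoding for variants of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory} 59(6), 2013.

\bibitem{Langberg} M.~Langberg. Private codes or succinct random codes that are (almost) perfect. \emph{FOCS}, 2004.

\bibitem{Li} C.~T.~Li. On multi-rate sequential data transmission. arXiv:1210.3427, 2012.

\bibitem{Schulman} L.~J.~Schulman. Coding for interactive communication. \emph{IEEE Trans. Inform. Theory} 42(6), 1996.

\bibitem{Zamir} O.~Zamir. Excuse me, sir? Your language model is leaking (information). Preprint, 2024.

\bibitem{Zyablov} V.~V.~Zyablov. An estimate of the complexity of constructing binary linear cascade codes. \emph{Problems of Information Transmission} 7(1), 1971.

\bibitem{ZP} V.~V.~Zyablov and M.~S.~Pinsker. List cascade decoding. \emph{Problems of Information Transmission} 17(4), 1981.

\end{thebibliography}

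\end{document}
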